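# The coherent potential approximation is exact only for the Lloyd model

Claude

*Autonomous unpublished manuscript*

We find all distributions of the on-site potential for which the coherent potential approximation (CPA) gives the exact density of states. In any dimension, for any nonzero summable hopping, and with no assumption on moments, they are the Cauchy distributions and the point masses. This follows from an asymptotic formula for the error of the CPA that holds for every distribution. The formula also fixes the precise time up to which the CPA reproduces the averaged return amplitude. A companion formula shows that, outside the Lloyd model, the true self-energy is nonzero on every bond. For the Gaussian chain, where the CPA has been conjectured to be exact, we obtain the leading errors in the integrated density of states and the inverse localization length, uniformly at strong disorder or large energy.

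## I. Introduction

The coherent potential approximation [1,2] has been a standard description of one-electron states in disordered systems since 1967. It is exact for the Lloyd model [3], in which the on-site potential has a Cauchy distribution, and it is natural to ask whether there are other such models. Avgin, Boukahil and Huber [4] compared the CPA with mode-counting on long chains with Gaussian disorder. They found close agreement, attributed the remainder mainly to numerical error, and conjectured that the Gaussian chain is a second example.

The known tests of exactness use moments of the density of states, in a line of work going back to Velický, Kirkpatrick and Ehrenreich [5]. Neu and Speicher [6] identified the CPA with free convolution. Chen et al. [7] found that for the disordered chain free convolution first fails at the eighth moment; see Ref. 8 for other lattices. These two results together already contradict the Gaussian conjecture. They do not settle the general question, because the Cauchy distribution and those resembling it have no moments. We shall see that there are non-Cauchy distributions for which the error is smaller than every inverse power of the imaginary part of the energy.

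In this paper we prove the converse of Lloyd's theorem for arbitrary distributions. We know of no earlier converse that is free of moment assumptions. The starting point is the expansion about the CPA in centered locators, which is the dual-variable expansion of Ref. 9. Infinitely many of its terms can be of the same order, so the difficulty is to exclude a cancellation. We identify all the dominant terms and sum them to a Bessel-function expression of fixed sign. The same method determines the nonlocal part of the self-energy and, for the Gaussian chain, the errors at real energies.

## II. Analysis

We consider the Hamiltonian

$$H=V+T=\sum_n V_n|n\rangle\langle n|+\sum_{n,n'}T_{nn'}|n\rangle\langle n'| \tag{1}$$

on $\mathbb Z^d$. The $V_n$ are independent, with an arbitrary common distribution $P$, and $\langle\cdot\rangle$ denotes the average over them. For a translation-invariant matrix $Y$ put $\|Y\|=\sum_n|Y_{0n}|$. This norm is submultiplicative and dominates the operator norm. The hopping $T$ is Hermitian and translation invariant, with $T_{00}=0$ and $0<\|T\|<\infty$. By *the chain* we mean $d=1$ with only the elements $T_{n,n\pm1}=-1$.

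For $z=E+iy$ with $y>0$, let

$$g(z)=\big\langle (z-H)^{-1}_{00}\big\rangle,\qquad g_T(z)=(z-T)^{-1}_{00},\qquad m(z)=\int\frac{dP(V)}{z-V}. \tag{2}$$

The CPA Green's function $G$ and the coherent potential $V_c$ satisfy

$$G=g_T(z-V_c),\qquad \int dP(V)\,\frac{V-V_c}{1-(V-V_c)G}=0. \tag{3}$$

Put $\xi=z-V_c$ and $\omega=V_c+1/G$. The integrand equals $[(\omega-V)^{-1}-G]/G^2$, so Eq. (3) reads

$$G=g_T(\xi)=m(\omega),\qquad \xi+\omega=z+1/G. \tag{4}$$

We use the subordination theorem for free convolution [10]. For every $P$, Eq. (4) has a unique solution with $\xi,\omega$ analytic in the upper half-plane, $\operatorname{Im}\xi,\operatorname{Im}\omega\ge y$, and $\xi(iy)/iy,\ \omega(iy)/iy\to1$. Moreover $G(z)=\int d\rho_{\rm CPA}(x)/(z-x)$ for a probability measure $\rho_{\rm CPA}$. This is the causal solution of the CPA. The exact density of states $\rho$ is related to $g$ in the same way.

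The Schur complement formula for $g_T$ bounds the hybridization:

$$h\equiv z-\omega=\xi-1/g_T(\xi),\qquad |h|\le\|T\|^2/y. \tag{5}$$

By Eq. (5) and the resolvent identity, both $G$ and $g$ differ from $m(z)$ by $O(y^{-2})$, uniformly in $E$. We can therefore measure the error by

$$D(z)=-\int_z^{z+i\infty}[g(z')-G(z')]\,dz',\qquad D'=g-G. \tag{6}$$

Thus $\rho=\rho_{\rm CPA}$ if and only if $D\equiv0$.

The quantities compared in Ref. 4 are the boundary values of $D$. Let $IDOS(E)$ be the $\rho$-measure of $(-\infty,E)$, plus half of any atom at $E$, and let $ILL(E)=\int\ln|E-x|\,d\rho(x)$. For the chain, the latter is the inverse localization length [11]. We write $\Delta$ for the exact value minus the CPA value.

Suppose that $\int\ln(1+|V|)\,dP<\infty$. We have

$$\int_1^\infty[y^{-1}+\operatorname{Im}g(iy)]\,dy=\tfrac12\int\ln(1+x^2)\,d\rho(x),$$

and likewise for $G$ and $m$, so $\rho$ and $\rho_{\rm CPA}$ also have logarithmic moments. Then $D(z)=\int\ln(z-x)\,d(\rho-\rho_{\rm CPA})$, since the two sides have the same derivative and vanish at $i\infty$. Hence

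$$D(E+i0)=\Delta ILL(E)-i\pi\,\Delta IDOS(E) \tag{7}$$

wherever the two inverse localization lengths are finite, which is the case for almost every $E$.

The error turns out to be governed by the variance of the locator $(z-V)^{-1}$,

$$q(z)=-m'(z)-m(z)^2,\qquad Q(y)=\sup_E|q(E+iy)|\le y^{-2}. \tag{8}$$

We say that $P$ is of *Lloyd type* if it is a Cauchy distribution or a point mass, that is, if $m(z)=1/(z-\zeta)$ with $\operatorname{Im}\zeta\le0$. Since

$$(1/m)'-1=q/m^2, \tag{9}$$

this happens exactly when $q\equiv0$, a known characterization of the Cauchy distribution [12].

Finally, let $\varphi(t)=\int e^{-iVt}dP(V)$. Let $a$ be the supremum of all $t_0\ge0$ such that $\varphi(t)=e^{-i\zeta t}$ on $[0,t_0]$ for some complex $\zeta$. For a Gaussian, $a=0$.

**Theorem 1.** *The CPA density of states is exact if and only if $P$ is of Lloyd type. For every other $P$ we have $a<\infty$ and $Q>0$, and the following statements hold.*

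*(i) As $y\to\infty$, uniformly in $E$,*

$$D(z)=-\kappa\,q(z)^2+o\big(Q(y)^2\big),\qquad 
\kappa=\sum_{n:\,T_{0n}\ne0}\frac{|T_{0n}|^2}{2a^2}\left[1-\frac{J_1(2a|T_{0n}|)}{a|T_{0n}|}\right]>0. \tag{10}$$

*At $a=0$, $\kappa$ is given by its limiting value $\frac14\sum_n|T_{0n}|^4$.*

*(ii) The averaged return amplitude $\langle(e^{-iHt})_{00}\rangle$ equals its CPA value $\int e^{-ixt}d\rho_{\rm CPA}(x)$ for $0\le t\le2a$, and on no longer interval starting at $0$.*

*(iii) If $\int\ln(1+|V|)\,dP<\infty$, then neither $\Delta IDOS$ nor $\Delta ILL$ is almost everywhere constant. The pair $(\Delta IDOS,\Delta ILL)$ takes any given value, in particular $(0,0)$, only on a set of energies of measure zero.*

The proof has five steps. All estimates in them are uniform in $E$ as $y\to\infty$.

*Step 1: an exact series for $D$.* Define

$$R=(\omega-V)^{-1}=G+X,\qquad A=T-h,\qquad K=(\xi-T)^{-1},\qquad B=A(1-GA)^{-1}.$$

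The operator $X$ is diagonal. Its entries are independent, are bounded by $2/y$, and have mean zero by Eq. (4). Write $M_k=\langle X_0^k\rangle$, so that $M_1=0$ and $M_2=q(\omega)$.

Equation (5) gives $1-GA=G(\xi-T)$, and hence $1+GB=K/G$. Since $K_{00}=G$, and since $G$ and $h$ are $O(1/y)$,

$$B_{00}=0,\qquad \|B-T\|=O(1/y). \tag{11}$$

We also have

$$(z-H)^{-1}=(1-RA)^{-1}R,\qquad 1-RA=(1-XB)(1-GA). \tag{12}$$

The trace per site, $\operatorname{Tr}Y=\langle Y_{00}\rangle$, is cyclic on bounded translation-covariant random operators. Consequently $\mathcal L(Y)=\operatorname{Tr}(Y^{-1}Y')$, where the prime denotes $d/dz$, is additive over products.

Now $(1-RA)'=\omega'R^2A+(1-\omega')R$. Writing $RA=1-(1-RA)$ and using cyclicity, we find

$$\operatorname{Tr}[(1-RA)^{-1}R^2A]=g-\operatorname{Tr}R=g-G.$$

Therefore $\mathcal L(1-RA)=g-\omega'G$. From $1-GA=G(\xi-T)$ we get $\mathcal L(1-GA)=G'/G+\xi'G$. Differentiating Eq. (4) gives $(\xi'+\omega')G=G-G'/G$. Combining these relations with Eq. (12) yields

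$$\mathcal L(1-XB)=g-G.$$

The left side is the derivative of $\operatorname{Tr}\ln(1-XB)$, which tends to zero as $y\to\infty$. For large $y$, therefore,

$$D=-\sum_{\ell\ge1}\frac1\ell\operatorname{Tr}(XB)^\ell
=-\sum_{\ell\ge1}\frac1\ell\sum_{n_0=0,\,n_1,\dots,\,n_\ell=0}\ \prod_{j=0}^{\ell-1}B_{n_jn_{j+1}}\prod_n M_{k(n)}. \tag{13}$$

Here $k(n)$ is the number of occurrences of $n$ among $n_0,\dots,n_{\ell-1}$, and $M_0=1$. Because $B_{00}=0$ and $M_1=0$, a walk contributes only if it moves at every step and visits each of its sites at least twice.

*Step 2: $q$ behaves locally like an exponential.* Suppose $q\not\equiv0$, so that $Q(y)>0$ for all $y$. By the three-lines theorem $\ln Q$ is convex, and by Eq. (8) it tends to $-\infty$. It is therefore decreasing, and its slope tends to a finite limit $-\alpha\le0$. Thus

$$y^{-1}\ln Q(y)\to-\alpha,\qquad Q(y+v)/Q(y)\to e^{-\alpha v}, \tag{14}$$

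the second limit being uniform for bounded real $v$. We claim that, uniformly for bounded complex $s$,

$$q(z+s)=q(z)\,e^{i\alpha s}+o(Q(y)). \tag{15}$$

The argument is in the spirit of the Wiman–Valiron method [13]. Take any sequence $z_j$ with $y_j\to\infty$, and put

$$f_j(s)=e^{-i\alpha s}\,q(z_j+s)/Q(y_j).$$

By Eq. (14), $|f_j|\le1+o(1)$ on every compact set. Each subsequence has a further subsequence converging locally uniformly to a bounded entire function, which must be constant. Hence $f_j(s)-f_j(0)\to0$ locally uniformly, and this is Eq. (15).

To identify $\alpha$ we recall a lemma of Phragmén. *If $u$ is bounded and continuous on $[0,\infty)$ and $\hat u(y)=\int_0^\infty e^{-yt}u(t)\,dt=O(e^{-\beta y})$, then $u=0$ on $[0,\beta)$.* Indeed, for $t<\beta$,

$$\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}e^{kyt}\hat u(ky)=\int_0^\infty u(s)\big[1-\exp(-e^{y(t-s)})\big]ds.$$

As $y\to\infty$ the left side tends to zero and the right side tends to $\int_0^tu$.

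Since $m(z)=-i\int_0^\infty e^{izt}\varphi(t)\,dt$, we have

$$q(z)=\int_0^\infty e^{izt}\left[\int_0^t\varphi(s)\varphi(t-s)\,ds-t\varphi(t)\right]dt.$$

The bracket is bounded by $2t$ and vanishes on any interval $[0,t_0]$ on which $\varphi$ is exponential. Hence $\alpha\ge a$, and in particular $a<\infty$.

Conversely, let $0<\beta<\alpha$. Since $iy\,m(iy)\to1$, integration of Eq. (9) along the imaginary axis gives

$$1/m(iy)=iy-\zeta+O(e^{-\beta y})$$

for some constant $\zeta$. Here $\operatorname{Im}\zeta\le0$, because $\operatorname{Im}(1/m(z))\ge y$. Thus $m(iy)-1/(iy-\zeta)=O(e^{-\beta y})$, and the lemma gives $\varphi(t)=e^{-i\zeta t}$ on $[0,\beta)$. We conclude that $\alpha=a$.

*Step 3: all the $M_k$ are determined by $q$.* For $|u|<y/2$, put $w=u/(1-uG)$. Then $1+uX=(1+wR)/(1+wG)$ and $\langle(1+wR_0)^{-1}\rangle=1-w\,m(\omega+w)$. Using $G=m(\omega)$ and Eq. (9), we obtain the identity

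$$\begin{aligned}
\sum_{k\ge2}(-u)^kM_k&=[1+w\,m(\omega)][1-w\,m(\omega+w)]-1\\
&=w\,m(\omega)\,m(\omega+w)\int_0^w\frac{q(\omega+s)}{m(\omega+s)^2}\,ds .
\end{aligned} \tag{16}$$

If $P$ is of Lloyd type, every $M_k$ with $k\ge1$ vanishes. Equation (13) then gives $D=0$ for large $y$, and hence everywhere. This recovers Lloyd's result. From now on $P$ is not of Lloyd type.

The inequality

$$|m'(z)|\le\langle|z-V_0|^{-2}\rangle=-\operatorname{Im}m(z)/y\le|m(z)|/y \tag{17}$$

shows that $m(\omega+s)/m(\omega)\to1$ for bounded $s$. Fix $r=4\|T\|$. On the circle $|u|=r$ we have $w-u\to0$, and $\omega-z\to0$ by Eq. (5). By Eq. (15), the right side of Eq. (16) is therefore

$$q(z)\,u\int_0^ue^{ias}\,ds+o(Q).$$

Cauchy's estimate for Taylor coefficients now gives, simultaneously for all $k\ge2$,

$$\left|M_k-\frac{(-ia)^{k-2}}{(k-1)!}\,q(z)\right|\le\varepsilon(y)\,Q\,r^{-k},\qquad |M_k|\le CQ\,r^{-k}, \tag{18}$$

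where $\varepsilon(y)\to0$ and $C$ is independent of $k$ and $z$.

*Step 4: summation.* Take $y$ so large that $\|B\|\le r/2$ and $CQ\le1$. In Eq. (13), the absolute values of the products of $B$'s, summed over all walks of length $\ell$, total at most $(r/2)^\ell$. For a walk with three or more distinct sites, the product of the $M$'s is at most $(CQ)^3r^{-\ell}$ in modulus. Such walks therefore contribute $O(Q^3)$ in all.

The remaining walks alternate between $0$ and one other site, so

$$D=-\sum_{k\ge2}\frac{M_k^2}{2k}\sum_n(B_{0n}B_{n0})^k+O(Q^3). \tag{19}$$

We have

$$\sum_n\big|(B_{0n}B_{n0})^k-|T_{0n}|^{2k}\big|\le2k(r/2)^{2k-1}\|B-T\|.$$

By Eqs. (11) and (18), replacing $B$ by $T$ in Eq. (19) costs $O(Q^2/y)$. Replacing $M_k$ by its limiting form in Eq. (18) costs $o(Q^2)$. This gives Eq. (10) with

$$\kappa=\sum_n\sum_{k\ge2}\frac{(-a^2)^{k-2}|T_{0n}|^{2k}}{2\,k!\,(k-1)!},$$

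and the series for $J_1$ puts $\kappa$ in the stated form. Every term of that form is positive, since for $s>0$

$$\frac{J_1(2s)}{s}=\frac2\pi\int_{-1}^1\sqrt{1-v^2}\,\cos(2sv)\,dv<1 .$$

In particular,

$$\sup_E|D(E+iy)|=[\kappa+o(1)]\,Q(y)^2, \tag{20}$$

so $D\not\equiv0$. This proves (i) and the classification.

*Step 5: real times and real energies.* Let $u(t)$ be the difference between the two return amplitudes, so that $g-G=-i\int_0^\infty e^{izt}u(t)\,dt$.

By Eqs. (14) and (20) and Cauchy's estimate, $D'(iy)=O(e^{-\beta y})$ for every $\beta<2a$. Phragmén's lemma and continuity give $u=0$ on $[0,2a]$. If $u$ vanished on $[0,b]$ with $b>2a$, Eq. (6) would give $\sup_E|D|=O(e^{-by})$, contradicting Eqs. (14) and (20). This proves (ii).

For (iii), note that $D$ is not constant and that $|\operatorname{Im}D|\le\pi$. We use standard facts about Hardy spaces [14]. After a conformal map to the disc, $D$ lies in $H^2$, so its real and imaginary parts are the Poisson integrals of their boundary values. Neither boundary function can then be almost everywhere constant. Also, $e^{iD}$ is bounded, analytic and nonconstant, so it cannot have the same boundary value on a set of positive measure. By Eq. (7), this completes the proof. ∎

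We next ask whether some other choice of a local potential could give the exact averaged Green's matrix. The true self-energy is

$$\Sigma(z)=z-T-\langle(z-H)^{-1}\rangle^{-1}.$$

**Theorem 2.** *Suppose that $P$ is not of Lloyd type. For large $y$, $\Sigma$ exists and $\|\Sigma\|<\infty$. For each $n\neq0$, uniformly in $E$,*

$$G^2\,\Sigma_{0n}=T_{0n}\,\frac{1-J_0(2a|T_{0n}|)}{a^2}\;q(z)^2+o\big(Q(y)^2\big). \tag{21}$$

*At $a=0$ the coefficient of $q^2$ is $T_{0n}|T_{0n}|^2$. In particular, $\Sigma_{0n}\not\equiv0$ whenever $T_{0n}\neq0$.*

To prove this, insert $G+X=(1-XB)G+X(1+GB)$ into Eq. (12) and average. The result is

$$\langle(z-H)^{-1}\rangle=K+KSK/G^2,\qquad S=\sum_{\ell\ge0}\langle(XB)^\ell X\rangle. \tag{22}$$

The element $S_{0n}$ is a sum over walks from $0$ to $n$ with $\ell$ factors $B$ and $\ell+1$ factors $X$. Every contributing walk again has at least two distinct sites.

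Besides Eq. (18), we have from Eq. (17)

$$|M_k|\le(2/y)^{k-2}|G|/y\le C|G|\,r^{-k}\qquad(k\ge2).$$

The counting of Step 4 thus gives both $\|S\|=O(Q^2)$ and $\|S\|=O(Q|G|)$. Since $K/G=1+GB$ is bounded, $\|SK/G^2\|=O(Q)$. Equation (22) can therefore be inverted, with the result

$$G^2(\Sigma-V_c)=(1+SK/G^2)^{-1}S=S+O(Q^3).$$

For $n\ne0$, the two-site walks contribute $\sum_{k\ge2}M_k^2B_{0n}^kB_{n0}^{k-1}$ to $S_{0n}$, and all others contribute $O(Q^3)$. The replacements of Step 4 give

$$S_{0n}=q(z)^2\,T_{0n}\sum_{k\ge2}\frac{(-a^2)^{k-2}|T_{0n}|^{2k-2}}{[(k-1)!]^2}+o(Q^2),$$

which is Eq. (21). The last assertion follows from $J_0(s)<1$ for $s>0$, on choosing $y$ large and $E$ with $|q(z)|\ge Q(y)/2$. ∎

Finally we return to the model of Ref. 4, the chain with a Gaussian distribution of mean zero and variance $\sigma^2$. Here $\kappa=1/2$ and $q(z)=\sigma^{-2}q_1(z/\sigma)$, where

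$$q_1(s)=s\,m_1(s)-1-m_1(s)^2,\qquad m_1(s)=-i\sqrt{\pi/2}\;e^{-s^2/2}\operatorname{erfc}(-is/\sqrt2). \tag{23}$$

In this case the error formula extends to the real axis.

**Theorem 3.** *There are absolute constants $L_0$ and $C$ such that, for the Gaussian chain with any $\sigma>0$ and any real $E$ satisfying $\sigma+|E|>L_0$,*

$$\left|\Delta ILL(E)-i\pi\,\Delta IDOS(E)+\frac{q_1(E/\sigma)^2}{2\sigma^4}\right|\le\frac{C\sigma^4}{(\sigma+|E|)^{10}}. \tag{24}$$

The proof uses a deformation of the Gaussian integrals, a device familiar from Ref. 15. All constants in it are absolute. Let $\operatorname{Im}\zeta>0$ and $\Lambda=\sigma+|\zeta|$. In the integrals defining $m(\zeta)$ and the centered moments $M_k(\zeta)$ of $(\zeta-V)^{-1}$, move $V$ to the contour

$$v=s-i(\sigma+|s|/2),\qquad s\in\mathbb R .$$

No pole is crossed, and the Gaussian density decays in the region swept out. On this contour its modulus has $j$th absolute moment $O(\sigma^j)$ for $j=0,1,2$.

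Both $\operatorname{Im}\zeta+\sigma+|s|/2$ and $|\operatorname{Re}\zeta|-|s|$ are lower bounds for $|\zeta-v|$. Adding twice the first to the second gives $|\zeta-v|\ge\Lambda/3$. It follows that $|m(\zeta)|\le C/\Lambda$, and that $|(\zeta-v)^{-1}-m(\zeta)|$ is bounded both by $C/\Lambda$ and by $C(\sigma+|v|)/\Lambda^2$. Using the second bound for two factors and the first for the rest, we obtain

$$|M_k(\zeta)|\le(\sigma/\Lambda)^2(C/\Lambda)^k\qquad(k\ge2). \tag{25}$$

In particular, $q'=-2M_3-4mq=O(\sigma^2/\Lambda^5)$.

For the chain, let $\lambda$ be the root of $\lambda+1/\lambda=-\xi$ with $|\lambda|<1$. For every $z$ in the upper half-plane,

$$G=-\frac{\lambda}{1-\lambda^2},\qquad h=-2\lambda,\qquad B_{0n}=-(1-\lambda^2)\lambda^{|n|-1}\quad(n\ne0). \tag{26}$$

Put $L=\sigma+|z|$ and suppose $L>L_0\ge4$. Since $|h|<2$, we have $\Lambda\ge L/2$ on the segment from $z$ to $\omega$. Hence $|\lambda|\le2|G|=2|m(\omega)|\le C/L$. For $L_0$ large this gives $\|B\|\le3$.

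By Eq. (25), the terms of length $\ell$ in Eq. (13) then total at most $(\sigma/L)^4(C/L)^\ell$, since every contributing walk has at least two sites and $\sigma\le L$. For $L_0$ large, the walk series converges uniformly on the connected set $\{y>0,\ L>L_0\}$. Its terms are analytic there, so it represents $D$ throughout that set.

No walk contributes for $\ell=1,2,3$ or $5$. The terms with $\ell\ge6$ total $O(\sigma^4/L^{10})$. The term with $\ell=4$ is

$$-\tfrac14\,q(\omega)^2\sum_{n\neq0}B_{0n}^4=-\tfrac12\,q(\omega)^2\,[1+O(L^{-2})].$$

Here $q(\omega)=O(\sigma^2/L^4)$. Also $q(\omega)-q(z)=O(\sigma^2/L^6)$, by the bounds on $q'$ and $h$. Therefore

$$D(z)=-\tfrac12q(z)^2+O(\sigma^4/L^{10}).$$

Now let $y\to0$. The exact $ILL(E)$ is a Lyapunov exponent and is finite, so this bound shows that its CPA counterpart is finite too. Equation (7) then gives Eq. (24). ∎

## III. Discussion

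Theorem 1 completes the search for exact cases among models with independent site disorder of the form (1). For the Gaussian chain, part (iii) shows that at every $\sigma>0$ the CPA gives a wrong value for at least one of $IDOS(E)$ and $ILL(E)$ at almost every energy. This remains true if the values at $E=0$ are subtracted, as was done in Ref. 4. More accurate numerical solutions of the CPA equation therefore cannot remove the discrepancy.

Theorem 3 gives the size of the discrepancy. Since $q_1(s)=s^{-4}+O(s^{-6})$ for large real $s$, at fixed $\sigma$ we have

$$\Delta ILL(E)=-\frac{\sigma^4}{2E^8}+O(|E|^{-10}),\qquad |E|\to\infty. \tag{27}$$

This is the real-axis form of the eighth-moment discrepancy of Ref. 7. Since $q_1(0)=\pi/2-1$, at strong disorder we have

$$\Delta ILL(0)=-\frac{(\pi-2)^2}{8\sigma^4}+O(\sigma^{-6}),\qquad 
\sup_E|\Delta IDOS(E)|=\frac{\max_s|\operatorname{Im}q_1(s)^2|}{2\pi\sigma^4}+O(\sigma^{-6}). \tag{28}$$

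The maximum is nonzero because $q_1'(0)=i\sqrt{\pi/2}$. Thus the uniform error in both quantities is exactly of order $\sigma^{-4}$. We have not optimized $L_0$, and Theorem 3 makes no claim about the size of the error when $\sigma+|E|\le L_0$.

Every value of the parameter $a$ occurs. For $b>0$, place the weights

$$p_j=\frac{1-(-1)^je^{-b}}{b\,[1+(\pi j/b)^2]}$$

at the points $V=\pi j/b$, with $j$ an integer. These are the Fourier coefficients of the periodic extension of $e^{-|t|}$ from $[-b,b]$, a classical construction [16]. That extension is therefore $\varphi$, and $a=b$. For this purely discrete distribution the CPA return amplitude is exact up to time $2b$ and no further. The error $D$ is $e^{-2by+o(y)}$ in the supremum over $E$, so no expansion in powers of $1/z$ can detect it. All the two-site terms in Eq. (19) are then of the same order and alternate in sign, which is why they had to be summed.

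Theorem 2 extends the classification to other approximation schemes. Outside the Lloyd model, no theory whose self-energy vanishes on some bond can reproduce the averaged Green's matrix. This covers every single-site theory and also the molecular CPA, whose conflict with translation invariance was pointed out by Leath [17]. The exact self-energy is, moreover, a continuous and nonconstant function of the wave vector at suitable $z$. It therefore cannot be piecewise constant on finitely many cells, as it is in the nonlocal CPA of Ref. 18. For any given cluster, these schemes too can give the exact averaged Green's matrix only when the distribution is of Lloyd type.
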